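# Every Paretian Margin-Based Election System Computationally Resists Bribery and Control by Adding or Deleting Voters

Claude

*Autonomous unpublished manuscript*

## Abstract

An agent who wants a particular candidate to win can try to bribe voters, or to control the election by adding or deleting voters. An election system resists such an attack if it is NP-hard to tell whether the attack can succeed. Faliszewski, Hemaspaandra, Hemaspaandra, and Rothe proved that Llull and Copeland voting resist these attacks, and they asked for theorems that explain the hardness of control across broad families of systems.

We show that two axioms suffice. Every election system that depends only on head-to-head margins and obeys the Pareto principle resists constructive bribery and constructive control by adding and by deleting voters. We assume no neutrality, monotonicity, Condorcet consistency, or computability. Voters are unweighted and unpriced, and the result holds in both the unique-winner and the nonunique-winner model. The destructive versions of the three problems are hard for every margin-based system that elects from the defensible set. This includes every margin-based Condorcet method that satisfies positive involvement.

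Hardness is with respect to polynomial-time Turing reductions. The same reductions give W[1]-hardness in the budget and, under the Exponential Time Hypothesis, lower bounds exponential in the number of voters.

## 1 Introduction

### 1.1 Some Historical Remarks: Voting by Head-to-Head Contests

Llull and Copeland rank candidates by the results of their head-to-head contests. Condorcet looks for a candidate who wins all of them. Borda's rule is usually described through positions on ballots, but it too can be computed by summing a candidate's margins of victory. The later systems of Nanson, Baldwin, Black, Kemeny, and Schulze need only these margins, as do maximin, ranked pairs, Split Cycle, and Stable Voting.

Such systems are called *margin-based*. Ding, Holliday, and Pacuit [DHP25] characterize them by two axioms: a ballot and its reversal cancel, and the effect of swapping two adjacent candidates does not depend on which voter makes the swap. All the systems just named are also *Paretian*: they never elect a candidate to whom all voters prefer one and the same rival.

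### 1.2 Computational Social Choice

Bartholdi, Tovey, and Trick [BTT92] proposed computational hardness as an obstacle to control. Destructive control was introduced in [HHR07], and bribery in the work leading to [FHH09]. Faliszewski, Hemaspaandra, Hemaspaandra, and Rothe [FHHR08] classified the standard attacks for all variants of Copeland voting. They ended by asking for single results that identify, for broad families of systems, what makes control easy or hard.

For pure scoring rules there are now dichotomy theorems, covering the addition of voters [HHS14] and the deletion and bribery of voters [HS16]. With weighted voters there are hardness results for whole classes of Condorcet methods [FHH15]. With unweighted voters, the literature on margin-based systems has mostly gone system by system. Examples are Condorcet's rule [BTT92, FHHR08], Copeland [FHHR08], Borda [BFH+08], maximin [FHH11], and Schulze and ranked pairs [PX12]. The same is true of the margin of victory, which is essentially destructive bribery [Xia12]. We know of no earlier hardness theorem for all Paretian margin-based systems.

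Our proofs borrow three ideas. Canceling pairs of ballots go back to McGarvey [McG53]. Our ballots are caterpillar group-separable, and Faliszewski, Karpov, and Obraztsova [FKO20] showed that Condorcet voter control stays hard for group-separable preferences. Finally, a Paretian system with limited information must reject a candidate who is dominated in *any* electorate consistent with that information. Brandt, Geist, and Harrenstein [BGH16] studied this principle for majority relations.

### 1.3 Outline of Our Results

Table 1 summarizes the results. Its first row, Theorem 3.1, can be read as an impossibility theorem. Unless P = NP, no election system is margin-based, Paretian, and easy to bribe optimally, and the same holds for adding and for deleting voters. This covers all the systems named above, with any margin-based method of breaking their ties.

| Class of systems | Adding voters | Deleting voters | Bribery | Destructive versions |
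|---|---|---|---|---|
| Margin-based and Paretian (Theorem 3.1) | R | R | R | – |
| Margin-based and defensible (Theorems 3.1, 3.2) | R | R | R | R |
| C2, Paretian, always a winner (Theorem 4.1) | R | – | – | – |

*Table 1. R means that every system in the class is resistant. A dash means that some system in the class has a polynomial-time algorithm. The last row concerns the nonunique-winner model.*

The difficulty is that the axioms say almost nothing about who wins a close election. If we encode an exact cover problem in the usual way, an unknown system may let the attack succeed although no cover exists.

We therefore make use of such unintended successes. The reduction keeps an electorate in which the attacker's goal is attainable and builds a query in which an exact cover would restore that electorate's margins. If the attack fails, there is no cover. If it succeeds in some other way, we obtain a new electorate in which the goal is attainable and a bounded potential is larger. We arrange that continued success would lead to margins that are also produced by an electorate in which the preferred candidate is Pareto dominated. That is impossible, so one of polynomially many rounds must solve the cover problem.

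### 1.4 Organization

Section 2 gives the definitions. Section 3 proves the two main theorems. Section 4 examines how far their hypotheses can be relaxed, and Section 5 lists open problems.

## 2 Preliminaries

### 2.1 Elections: Margin-Based Systems

A *ballot* is a strict linear order of a finite candidate set $C$. An *electorate* is a finite multiset of ballots, and we combine electorates with $+$ and $-$. The *margin* $\mathrm{vs}_V(a,b)$ is the number of ballots in $V$ that rank $a$ above $b$, minus the number that rank $b$ above $a$. In particular, $\mathrm{vs}_V(a,a)=0$. We write $V\equiv V'$ if all margins agree. Deleting a ballot has the same effect on the margins as adding its reversal.

An *election system* maps each pair $(C,V)$ to a subset of $C$, the winners.

**Definition 2.1.** A system is *margin-based* if $V\equiv V'$ implies that $(C,V)$ and $(C,V')$ have the same winners. It is *C2* [Fis77] if this holds whenever also $|V|=|V'|$.

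**Definition 2.2.** In a nonempty electorate, $b$ *dominates* $c$ if every ballot ranks $b$ above $c$. A system is *Paretian* if, in every nonempty electorate, no dominated candidate wins and a candidate ranked first on every ballot does win.

The second requirement follows from the first if there is always a winner. Stating it separately admits Condorcet's rule, which elects the *Condorcet winner* (a candidate with a positive margin over every other) and otherwise elects nobody.

**Definition 2.3.** Candidate $b$ *refutes* $c$ in $V$ if $\mathrm{vs}_V(b,c)>\mathrm{vs}_V(a,b)$ for every $a\in C$. The unrefuted candidates form the *defensible set*. A system is *defensible* if it always elects a nonempty subset of this set.

A Condorcet winner refutes all other candidates. A dominated candidate is refuted by any undominated candidate who dominates it. So defensible systems are Paretian and elect Condorcet winners uniquely.

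Maximin, Schulze, ranked pairs, Split Cycle, and Stable Voting are defensible. So is every system that always has a winner, elects Condorcet winners uniquely, and satisfies *positive involvement*, meaning that a winner stays a winner when a ballot ranking it first is added. See Holliday [Hol24] for these facts, the last of which is due to Pérez and builds on work of Moulin.

### 2.2 Bribery and Control Problems

Let $\mathcal E$ be an election system.

**Name:** $\mathcal E$-bribery, $\mathcal E$-CCDV, and $\mathcal E$-CCAV.

**Given:** A candidate set $C$, an electorate $V$, a candidate $p\in C$, and a budget $k\ge0$. For CCAV, also an electorate of unregistered voters.

**Question (bribery):** Can $p$ be made a winner by changing at most $k$ ballots of $V$?

**Question (CCDV):** Can $p$ be made a winner by deleting at most $k$ ballots of $V$?

**Question (CCAV):** Can $p$ be made a winner by adding at most $k$ unregistered voters?

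Destructive bribery, DCDV, and DCAV ask instead whether $p$ can be made a nonwinner. This is the *nonunique-winner model*. In the *unique-winner model*, the goal is to make $p$, or keep $p$ from being, the only winner.

### 2.3 NP-Complete Problems and Reductions

**Name:** XC (exact cover).

**Given:** A universe of $u\ge1$ elements, subsets $S_1,\dots,S_q$, and an integer $k$ with $1\le k\le q$.

**Question:** Can exactly $k$ of the sets be chosen so that each element lies in exactly one chosen set?

The case X3C, in which $u=3k$ and every set has three elements, is NP-complete [GJ79]. XC is W[1]-hard with parameter $k$, since it includes Perfect Code, where the sets are the closed neighborhoods of a graph [DF95]. Under the Exponential Time Hypothesis (ETH), XC has no algorithm whose running time is $2^{o(q)}$ times a polynomial. This follows from sparsification [IPZ01] and the usual linear-size reductions from 3SAT through 1-in-3-SAT, with one set for each literal.

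### 2.4 Resistance and Vulnerability

We call a system *resistant* to an attack if the corresponding problem is NP-hard under polynomial-time Turing reductions. The definition in [FHHR08] uses many-one reductions. Either kind excludes *vulnerability*, that is, a polynomial-time algorithm, unless P = NP.

We call a system *strongly resistant* if XC can be solved in polynomial time by queries to the attack problem that have budget at most $k$ and $O(q)$ voters. The attack problem is then NP-hard and W[1]-hard in the budget, under Turing reductions. Under ETH it also has no algorithm running in time $2^{o(n)}\cdot\mathrm{poly}(|C|)$ on $n$ voters.

## 3 Bribery and Voter Control

This section proves our main results.

**Theorem 3.1.** *Every Paretian margin-based election system is strongly resistant to constructive bribery, CCAV, and CCDV, in both winner models.*

**Theorem 3.2.** *Every defensible margin-based election system is strongly resistant to destructive bribery, DCAV, and DCDV, in both winner models.*

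Both follow from Lemmas 3.4 and 3.5, which apply to any goal that depends only on margins.

### 3.1 Constructing Instances of Elections

For a margin-based system, deleting voters reduces to adding voters: take the reversals of the ballots of $V$ as the unregistered voters. So we need consider only deletion and bribery.

Fix one of these two attacks, an XC instance with parameters $u,q,k$, and a candidate set $C$. Let $\mathcal G$ be the set of electorates in which the attacker's goal is met. It is closed under $\equiv$. We have an oracle for the attack problem.

Call $V$ *accepted* if the attack can reach $\mathcal G$ from $V$ with budget $k$. For deletion, call $U$ *favorable* if $U\in\mathcal G$. For bribery, call $U$ *favorable* if $U+X\in\mathcal G$ for some electorate $X$ of exactly $k$ ballots. All electorates that we submit with budget $k$ have at least $k$ ballots. We use two facts.

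- **(F1)** If $D\subseteq V$, $|D|=k$, and $V-D$ is favorable, then $V$ is accepted. For bribery, every accepted $V$ with $|V|\ge k$ has such a $D$, since a bribed voter may keep the same ballot.
- **(F2)** If $V$ is favorable or accepted, then $V+X\in\mathcal G$ for some $X$ with $|X|\le2k$. Indeed, each removed ballot can instead be canceled by its reversal.

Write $C=\{x\}\cup B$ with $x\notin B$, and call $x$ the *pivot*. For a linear order $\pi$ of $B$ and a set $Z\subseteq B$, define the *$\pi$-ballot*
$$\pi(Z):\qquad (B-Z\text{ in the order }\pi)\;>\;x\;>\;(Z\text{ in the reverse of }\pi).$$
The reversal of $\pi(Z)$ is $\pi(B-Z)$. The *count* $y_P(b)$ of a candidate $b\in B$ in an electorate $P$ is the number of ballots that rank $x$ above $b$.

**Observation 3.3.** *If $P$ consists of $n$ $\pi$-ballots, then*
$$\mathrm{vs}_P(b,c)=n-2y_P(b)$$
*whenever $c=x$ or $c$ follows $b$ in $\pi$. Hence $n$ and the counts determine all margins. Every function $y:B\to\{0,\dots,n\}$ arises from the ballots $\pi(\{b:y(b)\ge j\})$, $1\le j\le n$.*

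We call this last electorate the *nested realization* of $y$.

The next lemma is the core of the reduction. Unless the oracle solves XC for us, we can either drive many counts close to zero or make the number of ballots much larger than every count.

**Lemma 3.4.** *Let $s\ge q$ be an integer and put $\Lambda=170s(u+1)$. Let $\pi$ be an order of $B$, let $A\subseteq B$ satisfy $|A|\ge16\Lambda$, and let $O$ be a favorable electorate that does not contain $\pi(\emptyset)$. There is an oracle algorithm that either solves the XC instance or finds $O'\subseteq O$ and an electorate $P$ of $n$ $\pi$-ballots with the following properties.*

1. *We have $72s\le n\le171s$ and $|O|-|O'|\le n-72s$, and all counts in $P$ are at most $49s$.*
2. *If the first candidate of $\pi$ is not in $A$, then none of its margins is smaller in $O'+P$ than in $O$.*
3. *One of the following holds.*
   - *(a) $O'+P$ is favorable, and at least $|A|/8$ members of $A$ have count less than $q$ in $P$.*
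   - *(b) $n\ge170s$. For deletion, $O'+P$ is favorable. For bribery, $O'+P$ is accepted and $n\le72s+|O|+k$.*

*The running time is polynomial in $s$, $|B|$, and $|O|$. Each query has budget at most $k$ and at most $|O|+171s$ voters.*

**Proof.** The algorithm works in rounds. It maintains a favorable electorate $O'+P$, whose ballots we call *old* and *new*, respectively. Write
$$n=|P|,\qquad y=y_P,\qquad Y=\sum_{b\in A}y(b),\qquad \sigma=\pi(\emptyset).$$
Initially $O'=O$, and $P$ consists of $36s$ copies each of $\sigma$ and its reversal. Thus $O'+P\equiv O$. Every round will preserve properties 1 and 2 and the inequality
$$Y\le36s|A|+u(n-72s).\tag{1}$$

*Stopping.* If $n\ge170s$ at the start of a round, stop with outcome (b). As we will see, this can happen only for deletion.

Otherwise, call $b\in A$ *live* if $q\le y(b)<48s$. Suppose that fewer than $\Lambda$ candidates are live. By (1) we have $Y\le36s|A|+\Lambda$, so at most $3|A|/4+\Lambda$ members of $A$ have count at least $48s$. At least $|A|/4-2\Lambda\ge|A|/8$ members therefore have count less than $q$, and we stop with outcome (a).

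In the remaining case, $Y\ge\Lambda\ge(u+1)n$. Since $\Lambda\ge2u\cdot48s$, there is also a set $T$ of $2u$ live candidates that all have the same count.

*The query.* Name the members of $T$ as $e$ and $e'$, where $e$ ranges over the universe. Define
$$Z_i=\{e:e\in S_i\}\cup\{e':e\notin S_i\}\qquad(1\le i\le q).$$
Each $Z_i$ has exactly $u$ members. Put $\tau(e)=1$, $\tau(e')=k-1$, and $\tau(b)=0$ for $b\notin T$. The values of $\tau$ sum to $uk$. A choice of $k$ of the ballots $\pi(Z_i)$ has counts $\tau$ if and only if the corresponding sets form an exact cover.

We replace $P$ by $n+k$ new ballots with counts $y+\tau$. These counts are at most $49s$, because $y<48s$ on $T$ and $k\le s$. Among the new ballots are the $q$ *set ballots* $\pi(Z_i)$. Let $d$ be their count function.

The other $n+k-q$ new ballots are *filler ballots*, and they must have counts $y^-=y+\tau-d$. Since $y\ge q$ on $T$, we have $0\le y^-\le49s\le n+k-q$. Moreover,
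$$\sum_{b\in A}y^-(b)=Y-u(q-k)\ge(u+1)(n+k-q).$$
Go through the members $b$ of $A$, placing each below the pivot in the next $y^-(b)$ filler ballots in cyclic order. Realize the counts outside $A$ arbitrarily. Every filler ballot then has at least $u+1$ members of $A$ below the pivot.

Let $V$ consist of $O'$, the set ballots, and the filler ballots. It contains no copy of $\sigma$. If an exact cover exists, deleting its $k$ set ballots leaves the margins of $O'+P$, so $V$ is accepted by (F1). We query the oracle and answer "no" if $V$ is not accepted.

*Extracting a favorable electorate.* Suppose that $V$ is accepted. We look for $D\subseteq V$ such that
$$V-D+t\sigma\ \text{ is favorable, where }t=\max(|D|-k,0).\tag{2}$$

For deletion this is ordinary self-reduction. A query with budget zero tells whether the goal is already met. If it is not, find a ballot whose deletion leaves a yes-instance with budget one smaller, and repeat. This yields $|D|\le k$.

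For bribery, search does not reduce to decision for all election systems [HHM20], and we do not try to find the bribed voters' new ballots. Instead, as long as some ballot other than $\sigma$ can be replaced by $\sigma$ without losing acceptance, we make such a replacement. The copies of $\sigma$ count as new ballots.

If there are at least $170s$ new ballots, either in $V$ or after some replacement, we stop at once and output the current electorate with outcome (b). It is accepted, has $|O|+72s+k$ ballots in total, and has at most $171s$ new ones. Its new ballots have counts at most $y+\tau$, and each replaced old ballot has added one new ballot. This gives property 1. Neither passing to $V$ nor replacing a ballot by $\sigma$ lowers a margin of the candidate in property 2.

Otherwise we reach an accepted $V^*$ that allows no further replacement. By (F1), $V^*-D^*$ is favorable for some $D^*$ of size $k$. If $D^*$ contained a ballot $w\ne\sigma$, then $V^*-w+\sigma$ would be accepted, because removing $D^*-w+\sigma$ from it leaves $V^*-D^*$. Hence $D^*$ consists of $k$ copies of $\sigma$. The collection $D$ of replaced ballots therefore has at least $k$ members and satisfies (2), and the electorate in (2) has fewer than $170s$ new ballots.

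*Progress.* The electorate in (2) is the next state, with parameters $n',y',Y'$. Suppose that $D$ contains $i$ old ballots, $j$ set ballots, and $\ell$ filler ballots. Then
$$n'=n+k-j-\ell+t=n+i+\max(k-|D|,0)\tag{3}$$
and
$$Y'\le Y+uk-uj-(u+1)\ell=Y+u(n'-n)-ut-\ell.\tag{4}$$
Property 1 follows from (3), from $y'\le y+\tau$, and from $n'\le n+k$ (deletion) or $n'<170s$ (bribery). Inequality (1) follows from (4). For property 2, passing to $V$ raises each relevant margin by $k$, so the net change is at least $k-|D|+t\ge0$.

By (3), $n'\ge n$. If $n'=n$, then $Y'\le Y$ by (4). If both $n'=n$ and $Y'=Y$, then (3) and (4) force $D$ to consist of exactly $k$ set ballots. In that case $y'-y$ vanishes outside $T$ and sums to zero. Since $y$ is constant on $T$,
$$\sum_{b\in B}y'(b)^2-\sum_{b\in B}y(b)^2=\sum_{b\in T}\bigl(y'(b)-y(b)\bigr)^2.$$
If this is zero, then $D$ is an exact cover and we answer "yes."

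Every round that does not end the algorithm therefore increases the triple
$$\Bigl(n,\;-Y,\;\sum_{b\in B}y(b)^2\Bigr)$$
lexicographically. Its entries are polynomially bounded integers, so there are only polynomially many rounds. ∎

In a single family of $\pi$-ballots, many margins are exactly equal, and a briber can disturb these equalities. To gain the necessary slack we apply Lemma 3.4 twice, with opposite orders.

Let $m=27200\,q(u+1)$ and $B_0=\{1,\dots,m\}$. From here to the end of Section 3, $B$ is $B_0$ together with at most one *extra candidate*. The orders $\pi_1$ and $\pi_2$ start with the extra candidate, if there is one, and then list $B_0$ in increasing and in decreasing order, respectively.

**Lemma 3.5.** *Let $O$ be a favorable electorate of at most $7q$ ballots, none of which ranks the pivot last. There is a polynomial-time algorithm, whose queries have budget at most $k$ and $O(q)$ voters, that solves the XC instance unless $\mathcal G$ contains an electorate*
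$$W=O'+P_1+P_2+X$$
*of the following form. We have $O'\subseteq O$ and $|X|\le2q$, and $P_i$ consists of $n_i$ $\pi_i$-ballots with counts $y_i$. No margin of the extra candidate is smaller in $W-X$ than in $O$. Finally, one of the following holds.*

- *(I) $P_2$ and $X$ are empty, $n_1\ge1700q$, and $y_1(c)\le490q$ for all $c\in B$.*
- *(II) For some $b\in B_0$ and some integer $z\ge y_1(b)+y_2(b)$,*
$$n_i-y_i(c)\ge2z+18q\qquad\text{for all }c\in B\text{ and }i\in\{1,2\}.$$

**Proof.** Apply Lemma 3.4 with $s=10q$, $\pi=\pi_1$, and $A=B_0$. Here $|A|=16\Lambda$. Outcome (b) is impossible for bribery, since $720q+7q+k<1700q$. For deletion it gives (I).

In outcome (a) we have a favorable $O'+P_1$ with $n_1-y_1(c)\ge230q$ for all $c$. We also have a set $A'\subseteq B_0$ of at least $3400q(u+1)$ candidates with $y_1<q$.

Apply the lemma again with $s=q$, $\pi=\pi_2$, and $A=A'$, taking $O'+P_1$ as the old electorate. This is allowed because $|A'|\ge16\cdot170q(u+1)$ and no old ballot equals $\pi_2(\emptyset)$. At most $99q$ old ballots are removed. Keep the names $O'$, $P_1$, $n_1$, and $y_1$ for what remains. Then $n_1-y_1(c)\ge131q$ for all $c$, and still $y_1<q$ on $A'$.

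In outcome (a), some $b\in A'$ has $y_2(b)<q$, and $n_2-y_2(c)\ge23q$ for all $c$. So (II) holds with $z=2q$. In outcome (b), every $b\in A'$ has $y_2(b)\le49q$, and $n_2-y_2(c)\ge121q$ for all $c$. So (II) holds with $z=50q$.

In both cases (F2) supplies $X$. Property 2 of Lemma 3.4 gives the claim about the extra candidate. ∎

### 3.2 Resistance to Constructive Bribery and Control

We now show that the Pareto principle excludes the pivot in case (II), whatever the ballots in $X$ may be.

**Lemma 3.6.** *Let $B=B_0$ and $W=P_1+P_2+X$, where $P_i$ consists of $n_i$ $\pi_i$-ballots with counts $y_i$, and $X$ consists of $g$ arbitrary ballots. Suppose that $y_1(b)+y_2(b)\le z$ for some $b\in B$ and that*
$$n_i-y_i(c)>2z+3g\qquad\text{for all }c\in B\text{ and }i\in\{1,2\}.$$
*Then $W\equiv W'$ for some nonempty $W'$ in which the pivot is dominated.*

**Proof.** Let $\mu=\min_{c\in B}y_W(c)$, so that $\mu\le z+g$. We will lower every count by $\mu$ and the number of ballots by $2\mu$, while preserving the margins within $B$.

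Replace each $P_i$ by its nested realization. It then contains more than $2z+3g\ge g+2\mu$ copies of $\pi_i(\emptyset)$. Make the following changes.

1. Move the pivot to last place in all ballots of $X$ and in the first $\mu$ ballots of each $P_i$. The count of $c$ falls by
$$w(c)=y_X(c)+\min(y_1(c),\mu)+\min(y_2(c),\mu).$$
Clearly $w(c)\le g+2\mu$. Also $w(c)\ge\mu$, since either one of the two minima equals $\mu$ or $w(c)=y_W(c)$.

2. Remove $g+2\mu$ copies each of $\pi_1(\emptyset)$ and $\pi_2(\emptyset)$. No count changes, and the removed ballots cancel in pairs within $B$.

3. Let $\rho$ list $B$ in nondecreasing order of $w$. For each $j=1,\dots,g+\mu$, add two ballots. The first is $\rho$ with the pivot inserted just above the final segment $\{c:w(c)-\mu\ge j\}$, which may be empty. The second is the reversal of $\rho$, followed by the pivot. These ballots cancel in pairs within $B$, and together they raise the count of $c$ by $w(c)-\mu$.

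The result $W'$ has $|W|-2\mu>0$ ballots, counts $y_W-\mu$, and the same margins within $B$ as $W$. For each $c\in B$,
$$\mathrm{vs}_{W'}(c,x)=|W|-2\mu-2\bigl(y_W(c)-\mu\bigr)=\mathrm{vs}_W(c,x).$$
Thus $W'\equiv W$. A candidate attaining the minimum $\mu$ has count zero in $W'$ and so dominates the pivot. ∎

**Proof of Theorem 3.1.** Let the preferred candidate $p$ be the pivot, and let $B=B_0$. Let $\mathcal G$ consist of the electorates in which $p$ is a winner, or the only winner, according to the model.

Take $O$ to be the single ballot $\pi_1(B)$, which ranks $p$ first. By the Pareto principle, $p$ is the only winner in $O$ and remains so when $k$ more copies of this ballot are added. So $O$ is favorable for both attacks. It suffices to show that $p$ wins in no electorate $W$ of the form given in Lemma 3.5.

In case (I), $W$ consists of at least $1700q$ $\pi_1$-ballots, with counts at most $490q+1$. Let $\mu$ be the least count. In the nested realization, the first $\mu$ ballots are $\pi_1(B)$ and the last $\mu$ are $\pi_1(\emptyset)$. These cancel. Removing them leaves a nonempty electorate with the margins of $W$ in which $p$ is dominated.

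In case (II), we obtain such an electorate from Lemma 3.6, taking $O'+X$ as the arbitrary ballots. There are $g\le2q+1$ of them, so $3g<18q$.

In either case $p$ loses in an electorate with the margins of $W$, and hence loses in $W$. So the algorithm of Lemma 3.5 always solves XC. ∎

### 3.3 Resistance to Destructive Bribery and Control

Here the pivot is a challenger to the candidate whom the attacker wants to defeat.

**Proof of Theorem 3.2.** Call the pivot $r$, and let $p$ be the extra candidate. Let $\mathcal G$ consist of the electorates in which $p$ is not a winner, or not the only winner, according to the model.

Let $O$ consist of $2q+2$ ballots $r>p>1>\dots>m$ and $2q+1$ ballots $p>r>1>\dots>m$. Then $|O|\le7q$. Candidate $r$ is the Condorcet winner and remains so when ballots ranking $r$ first are added. So $O$ is favorable for both attacks. It suffices to show that $p$ is the only winner in every $W$ of the form given in Lemma 3.5.

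In case (I), the margin of $p$ over every other candidate is at least $1700q-980q-7q>0$. So $p$ is the Condorcet winner.

Consider case (II). No margin of $p$ is smaller in $W-X$ than in $O$. Hence
$$\mathrm{vs}_W(r,p)\le2q+1\qquad\text{and}\qquad\mathrm{vs}_W(p,c)\ge2q+3\quad(c\in B_0).$$
So $p$ refutes every member of $B_0$. If $\mathrm{vs}_W(p,r)>0$, then $p$ is the Condorcet winner and we are done.

Suppose that $\mathrm{vs}_W(p,r)\le0$. We show that the candidate $b$ from (II) refutes $r$. Since $|O'+X|\le9q$ and $n_1,n_2\ge2z+18q$,
$$\mathrm{vs}_W(b,r)\ge n_1+n_2-2z-9q>18q.$$
Every ballot of $P_1+P_2$ ranks $p$ first or last, so
$$\mathrm{vs}_W(p,b)\le\mathrm{vs}_W(p,r)+18q\le18q.$$
For $c\in B_0-\{b\}$, choose $i$ such that $b$ precedes $c$ in $\pi_i$. Observation 3.3 gives
$$\mathrm{vs}_W(c,b)\le n_{3-i}-(n_i-2z)+9q,$$
and therefore
$$\mathrm{vs}_W(b,r)-\mathrm{vs}_W(c,b)\ge2n_i-4z-18q>0.$$
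Finally, $\mathrm{vs}_W(r,b)<0=\mathrm{vs}_W(b,b)$. Thus $b$ refutes $r$. All candidates other than $p$ are refuted, so $p$ is the only winner. ∎

Adaptivity can be traded for advice. The analysis of Lemma 3.4 remains valid if each round uses a different XC instance with the same $u,q,k$. Run the rounds, each time choosing a no-instance whose query $V$ is accepted. By the proofs above, we must reach a round in which no such instance exists. In that round, $V$ is accepted exactly for the yes-instances. With that round's state as polynomial-size advice, we obtain nonuniform many-one reductions for both theorems.

## 4 Control in Other Election Systems

### 4.1 Resistance of C2 Systems

For adding voters, we can allow the system to know the number of voters as well as the margins.

**Theorem 4.1.** *Every Paretian C2 system that always has a winner is resistant to CCAV in the nonunique-winner model.*

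**Proof.** We reduce from X3C with $3k$ elements. Put $N=14k^3$ and $m=48kN$, and take $m+1$ candidates. Using queries with budget zero, find a winner $p$ of an election with $2N$ voters and all margins zero. Make $p$ the pivot, and fix an order $\pi$ of the other candidates.

We maintain an electorate of $n$ $\pi$-ballots, with counts $y$, in which $p$ wins. Initially $n=2N$ and all counts equal $N$. By the Pareto principle, all counts remain positive.

A round needs $n\ge2k$ and a set $T$ of $3k$ candidates with a common count of at most $n-k$. Identify $T$ with the universe, and put $Z=\{b\notin T:y(b)\ge k\}$. Register $n-k$ $\pi$-ballots with counts $y-1$ on $T$, $y-k$ on $Z$, and $y$ elsewhere. All these values lie between $0$ and $n-k$. The unregistered ballots are the $\pi(Z\cup S_i)$, and the budget is $k$.

An exact cover restores both $n$ and $y$, so we answer "no" if the oracle rejects. Otherwise, self-reduction finds a successful choice of $k-j$ ballots, where $j\ge0$. This gives the next electorate. The number of ballots and each count in $Z$ fall by $j$, the sum of the counts in $T$ falls by $3j$, and the other counts are unchanged.

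If $j=0$, then either we have found an exact cover or $\sum_b y(b)^2$ increases, as in Lemma 3.4. Thus $(-n,\sum_b y(b)^2)$ increases lexicographically in every round that gives no answer. This bounds the number of rounds by a polynomial. It remains to show that a next round is always available.

Call $b$ *low* if $y(b)<k$. First suppose that every round so far began with fewer than $12k^2$ low candidates. Each round lowered $\sum_b(n-y(b))$ by at most $15k^2j$, and the values of $j$ sum to at most $2N$. So
$$\sum_b(n-y(b))\ge Nm-30k^2N\ge Nm/2.$$
It follows that $n\ge N/2\ge2k$. Since $k\le N/4$ and each term is at most $2N$, at least $m/8=6kN$ candidates have $y(b)\le n-k$. Some $3k$ of them share a count, as required.

When there are first at least $12k^2$ low candidates, we still have $n\ge N/2$. Fix a set $A$ of exactly $12k^2$ of them, and from then on choose $T\subseteq A$. The sum of the counts in $A$ starts below $12k^3$ and falls by at least $3j$ in each round. Hence always $n\ge N/2-4k^3\ge3k$. More than $6k^2$ members of $A$ have count below $2k\le n-k$, and some $3k$ of these share a count. So a round is again available. ∎

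### 4.2 Vulnerability Results

The following examples show why the hypotheses are needed.

1. *The Pareto principle alone is not enough.* Plurality is Paretian, and its bribery, CCAV, and CCDV problems are in P [BTT92, FHH09].

2. *Being margin-based is not enough.* Elect each $c$ with $\sum_b\mathrm{vs}_V(c,b)\ge0$. In the nonunique-winner model, all three constructive problems ask only to maximize one additive score, and a greedy choice of voters does so.

3. *Theorem 4.1 does not extend to bribery or deletion.* The system that elects all undominated candidates is Paretian and C2. One bribe always makes $p$ a winner. Deleting voters never frees $p$ from domination unless all voters are deleted.

4. *Theorem 3.2 does not extend to all Paretian systems.* For Borda, each destructive problem is solved by trying every rival and greedily maximizing that rival's lead over $p$.

Condorcet's rule is Paretian and margin-based, and its problems are in P for all fourteen standard types of candidate control and all four types of destructive voter control (see [BTT92, HHR07]). Now consider the twenty-two control types of [FHHR08] together with the two kinds of bribery. Assuming P ≠ NP, three of these twenty-four attacks are resisted by every Paretian margin-based system, and nineteen are not. The two types of constructive control by partition of voters remain open.

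## 5 Conclusions

Llull and Copeland voting share their resistance to constructive bribery and to constructive control by adding or deleting voters with every other Paretian margin-based system. For defensible margin-based systems, the destructive attacks are hard as well. These are worst-case results. They limit what an exact algorithm can do, whether it serves an attacker or an auditor, and they make no claim about typical elections.

The main question left open is constructive control by partition of voters. Our method relies on the budget to limit how far a single attack can move the margins, and partition problems have no budget. It would also be interesting to know whether uniform many-one reductions always exist, and whether Theorem 4.1 extends to systems that count how voters order each group of at most $d$ candidates, for a fixed $d>2$.
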